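\documentclass[12pt]{article}
\usepackage{amssymb}
\begin{document}
\title{Amenable sets, weak covering,\\ and the tree property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Schindler's theorem that, below a strong
cardinal, an uncountable cardinal $\delta$ with the tree property is
weakly compact in the core model $K$ and satisfies
$\delta^{+K}=\delta^+$. Both conclusions are derived from one fact: if
$B\subseteq\delta$ and $B\cap\alpha\in K$ for all $\alpha<\delta$, then
$B\in K$.
\end{abstract}

\bigskip
Write $\lnot L^{strong}$ for the hypothesis that no transitive model of
$ZFC$, whether a set or a proper class, has a strong cardinal. Under this
hypothesis the core model $K$ exists (cf.\ \cite{jensen}, or
\cite{zeman}, Chapter 8). Schindler \cite{WC} and Schimmerling and Steel
\cite{schsteel} proved weak covering for core models at weakly compact
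cardinals, and Schindler \cite{TP} then found that the tree property
alone suffices. This note gives a simpler proof of his result, which
reads as follows.

\bigskip
{\sc Theorem.} {\it Assume $\lnot L^{strong}$, and let $\delta$ be an
uncountable cardinal with the tree property. Then $\delta$ is weakly
compact in $K$, and $\delta^{+K}=\delta^+$.}

\bigskip
Here a $\delta$-tree is a tree of height $\delta$ with levels of size
$<\delta$, and the tree property at $\delta$ says that each $\delta$-tree
has a cofinal branch. Throughout, $\delta$ is uncountable, as is tacitly
assumed in \cite{TP}. The tree property then makes $\delta$ regular and
at least $\aleph_2$. Given an inner model $W$, we call $B$ a
$W$-amenable subset of the ordinal $\lambda$ if $B\subseteq\lambda$ and
$B\cap\alpha\in W$ for all $\alpha<\lambda$.

The proof in \cite{TP} treats the two conclusions separately. For weak
covering it builds a non-cofinal $\delta$-complete embedding of
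$(H_{\delta^+})^K$, lifts it to all of $K$, and uses in a comparison that
the resulting ultrapower is a universal weasel. Weak compactness requires
a second embedding and a second comparison. We show instead that
{\it every $K$-amenable subset of $\delta$ is in $K$}. This takes only an
end extension of ${\cal J}^K_\delta$ and one comparison with $K$ itself.
Weak compactness follows because branches are amenable. Weak covering
follows because a thread through any $\square_\delta$-sequence of $K$
yields an amenable code for a collapse of $\delta^{+K}$. So the embedding
of $(H_{\delta^+})^K$ and its lift-up disappear, and with them the need
for the well-foundedness, iterability, and universality of the
ultrapower. The facts about $K$ which we quote are all used in \cite{TP}
as well.

The idea of threading the square sequence of a core model is taken from
Schimmerling \cite{threads} (cf.\ also \cite{stack}). In that approach
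the fine structural construction of the sequence is used to turn a thread
into a collapsing mouse, whereas we use only the statement of
$\square_\delta$. Our argument for absorbing amenable sets into $K$
adapts the weak compactness part of \cite{TP}. Hayut and M\"uller
\cite{HM} use a related tree of hulls whose branches are absorbed by $K$.

We need two lemmata, neither of which involves mice. The first is
essentially Todorcevic's theorem that the tree property refutes
$\square(\delta)$ (cf.\ \cite{pairs}), and we include a proof. It uses
the coherence of his function $\rho_2$ (cf.\ \cite{walks}, \S\S 6.3 and
7.1; for the formulation used here cf.\ the introduction of \cite{LM}).
Recall that a $\square_\kappa$-sequence assigns to each limit ordinal
$\beta<\kappa^+$ a club $C_\beta\subseteq\beta$ of order type
$\leq\kappa$, in such a way that $C_\beta\cap\alpha=C_\alpha$ whenever
$\alpha<\beta$ is a limit point of $C_\beta$.

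\bigskip
{\sc Lemma 1.1.} {\it Let $W$ be an inner model with
$W\models\square_\kappa$, and set $\lambda=\kappa^{+W}$. If
$\delta=cf(\lambda)$ has the tree property, then $\lambda$ has a cofinal
$W$-amenable subset of order type $\leq\kappa$. In particular,
$\delta\leq\kappa$.}

\bigskip
{\it Proof.} Fix a $\square_\kappa$-sequence $(C_\beta)$ of $W$, and put
$C_{\beta+1}=\{\beta\}$. By recursion on $\beta<\lambda$ define
$r_\beta\colon\beta\rightarrow\omega$ by
$$r_\beta(\xi)=\left\{\begin{array}{ll}
0 & \mbox{if } \xi\in C_\beta,\\
r_{\min(C_\beta\setminus\xi)}(\xi)+1 & \mbox{otherwise.}
\end{array}\right.$$
For every limit ordinal $\alpha\leq\beta$,
$$r_\beta-r_\alpha \mbox{ is constant on a final segment of }\alpha.
\eqno(*)$$
This is seen by induction on $\beta$. If $C_\beta\cap\alpha$ is unbounded
in $\alpha$, then it equals $C_\alpha$, and
$r_\beta\upharpoonright\alpha=r_\alpha$. If not, then
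$r_\beta=r_\gamma+1$ on a final segment of $\alpha$, where
$\gamma=\min(C_\beta\setminus\alpha)\in[\alpha,\beta)$.

For arbitrary $\alpha\leq\beta$, two applications of $(*)$ show that
$r_\beta-r_\alpha$ is eventually constant below each limit ordinal
$\leq\alpha$. Since descending sequences of ordinals are finite, $\alpha$
splits into finitely many intervals on which $r_\beta-r_\alpha$ is
constant.

Let $D\subseteq\lambda$ be a club of order type $\delta$. By the last
paragraph, for each $\alpha\in D$ there are at most
$Card(D\cap\alpha)+\aleph_0<\delta$ functions of the form
$r_\beta\upharpoonright(D\cap\alpha)$ with $\alpha\leq\beta<\lambda$. As
$\alpha$ varies, these functions thus form a $\delta$-tree under
inclusion. Let $f\colon D\rightarrow\omega$ be the union of a cofinal
branch.

For each limit point $\alpha$ of $D$ of cofinality $\omega_1$, $(*)$
gives $\xi\in D\cap\alpha$ and an integer $n$ such that $f=r_\alpha+n$ on
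$D\cap[\xi,\alpha)$. By Fodor's lemma, applied to $D\cong\delta$, the
same $\xi$ and $n$ work for all $\alpha$ in some cofinal
$S\subseteq\lambda$. If $\alpha<\beta$ are in $S$, then $r_\alpha$ and
$r_\beta$ have the same zeros in $D\cap[\xi,\alpha)$. So $C_\beta$
contains $C_\alpha\cap D\cap[\xi,\alpha)$, which is club in $\alpha$, and
therefore $C_\beta\cap\alpha=C_\alpha$. Hence
$\bigcup_{\alpha\in S}C_\alpha$ is a cofinal $W$-amenable subset of
$\lambda$ of order type $\leq\kappa$.

\hfill $\square$ (Lemma 1.1)

\bigskip
The second lemma is a version of Keisler's construction of end extensions
at a weakly compact cardinal (cf.\ \cite{kanamori}, \S 4). The device of
counting the nodes of a tree in an inner model goes back to Silver
(cf.\ \cite{mitchell}), and it is central to \cite{TP}.

\bigskip
{\sc Lemma 1.2.} {\it Suppose that $\delta$ has the tree property and is
inaccessible in the inner model $W$. Let $N=(V_\delta^W;\in,E)\in W$ have
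a definable well-ordering, and let $B$ be a $W$-amenable subset of
$\delta$. Then there is a transitive $M\succ N$ with $B\in M$, all of
whose countable elementary substructures embed elementarily into $N$.}

\bigskip
{\it Proof.} For $\xi\leq\alpha<\delta$ let $t(\xi,\alpha)$ be the type
of $B\cap\alpha$ over $V_\xi^W$, that is, the set of all formulae
$\varphi(v)$ with parameters from $V_\xi^W$ such that
$N\models\varphi(B\cap\alpha)$. Each of these types lies in $W$, where
$\delta$ is inaccessible, so for fixed $\xi$ there are fewer than
$\delta$ of them. They therefore form a $\delta$-tree under inclusion.

The union $t$ of a cofinal branch is finitely satisfiable in $N$, so it
is realized by an element $b$ of some $M\succ N$. Let $M_\xi\prec M$
consist of the points definable from $b$ and members of $V_\xi^W$.
Shrinking $M$, we may assume that $M=\bigcup_{\xi<\delta}M_\xi$. For each
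$\xi$ there is $\alpha\geq\xi$ with $t(\xi,\alpha)\subseteq t$, and this
gives an elementary
$$\pi_\xi\colon M_\xi\rightarrow N \quad\mbox{with}\quad
\pi_\xi\upharpoonright V_\xi^W=id \quad\mbox{and}\quad
\pi_\xi(b)=B\cap\alpha.$$
Each countable subset of $M$ is contained in some $M_\xi$. So $M$ is
well-founded, and its countable elementary substructures embed into $N$.

Suppose that $a\in N$ and $M\models x\in a$. Take $\xi$ with
$a\in V_\xi^W$ and $x\in M_\xi$. Then
$y=\pi_\xi(x)\in a\subseteq V_\xi^W$, so $\pi_\xi(y)=\pi_\xi(x)$, and
$x=y\in N$. The transitive collapse of $M$ thus fixes $N$ pointwise, and
we may take $M$ to be transitive. Finally, $b$ is a set of ordinals with
$b\cap\xi=\pi_\xi(b)\cap\xi=B\cap\xi$ for all $\xi<\delta$. Hence
$B=b\cap\delta\in M$.

\hfill $\square$ (Lemma 1.2)

\bigskip
Besides the elementary theory of iterations, we use the following
standard consequences of $\lnot L^{strong}$.

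\begin{itemize}
\item[(a)] $K$ satisfies $GCH$, and $\square_\kappa$ for all its infinite
cardinals $\kappa$ (Jensen; cf.\ \cite{SZ}).
\item[(b)] $cf(\kappa^{+K})\geq\kappa$ for every cardinal
$\kappa\geq\aleph_2$ (cf.\ \cite{jensen}, \cite{mitsch}, \cite{JS}).
\item[(c)] $K$ is iterable and universal. That is, its coiteration with a
set sized mouse $M$ terminates, there is no truncation on the $M$-side,
and the last model on the $M$-side is an initial segment of the last
model on the $K$-side (cf.\ \cite{jensen}, \cite{zeman}).
\item[(d)] A premouse is a mouse if all its countable elementary
substructures embed elementarily into an initial segment of $K$
(cf.\ \cite{zeman}). [A bad iteration would reflect to a countable bad
iteration of the collapse of such a substructure, and this could be
copied onto the initial segment of $K$.]
\end{itemize}

\bigskip
{\it Proof} of the Theorem. If $\delta=\kappa^{+K}$, then (a) and Lemma
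1.1 give $\delta\leq\kappa$, which is absurd. So $\delta$ is a regular
limit cardinal of $K$, and by $GCH$ it is inaccessible in $K$.

\bigskip
{\sc Claim.} Every $K$-amenable subset $B$ of $\delta$ is in $K$.

\bigskip
{\it Proof.} The structure $N={\cal J}^K_\delta$ has universe
$V_\delta^K$, so Lemma 1.2 provides $M\succ N$ with $B\in M$. By
elementarity $M$ is a premouse which satisfies $ZFC$, agrees with $K$
below $\delta$, and has the same bounded subsets of $\delta$ as $N$. By
(d) it is a mouse. Coiterate $K$ and $M$, with last models $K^*$ and
$M^*$.

We check that all extenders used have critical point $\geq\delta$.
Otherwise let $F$ be the first one with critical point $\mu<\delta$. Its
index is above $\delta$. Every bounded subset of $\delta$ which is
definable over an initial segment of $K$ or of $M$ lies in $N$, and
iterations with critical points $\geq\delta$ preserve this property. So
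the restrictions $F|\xi$, for $\mu<\xi<\delta$, all lie in $N$. By
coherence they witness that $\mu$ is a strong cardinal in $N$, contrary
to $\lnot L^{strong}$.

By (c) there is an iteration map $i\colon M\rightarrow M^*$, and
$M^*\subseteq K^*$. As $i\upharpoonright\delta=id$, we get
$B=i(B)\cap\delta\in K^*$. An iteration with critical points $\geq\delta$
adds no subsets of $\delta$, so $B\in K$.

\hfill $\square$ (Claim)

\bigskip
To see that $\delta$ is weakly compact in $K$, let $T=(\delta,<_T)$ be a
$\delta$-tree of $K$, and let $B$ be a cofinal branch through $T$ in $V$.
For $\alpha<\delta$, the regularity of $\delta$ gives some $x\in B$ which
is $<_T$-above all of $B\cap\alpha$, and then
$B\cap\alpha=\{y<\alpha : y<_T x\}\in K$. By the Claim, $B\in K$. Thus in
$K$ the inaccessible cardinal $\delta$ has the tree property.

Now suppose that $\lambda=\delta^{+K}<\delta^+$. Then
$cf(\lambda)=\delta$ by (b). So Lemma 1.1 gives a sequence
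$(c_\xi : \xi<\delta)$ which is cofinal in $\lambda$ and whose proper
initial segments are in $K$. In $K$ choose a sequence of surjections
$e_\gamma\colon\delta\rightarrow\gamma+1$, $\gamma<\lambda$. Writing
$\langle\cdot,\cdot\rangle$ for G\"odel pairing on $\delta$, set
$$g(\langle\xi,\eta\rangle)=e_{c_\xi}(\eta) \qquad\mbox{and}\qquad
B=\{\langle p,q\rangle : p,q<\delta,\ g(p)<g(q)\}.$$
Then $g$ maps $\delta$ onto $\lambda$. For $\alpha<\delta$ we can compute
$g\upharpoonright\alpha$, and hence $B\cap\alpha$, inside $K$ from
$(c_\xi : \xi<\alpha)$. By the Claim, $B\in K$. But $g$ is the rank
function of the well-founded relation coded by $B$. So $g\in K$, which is
impossible as $\lambda=\delta^{+K}$.

\hfill $\square$ (Theorem)

\bigskip
\begin{thebibliography}{99}
\bibitem{HM} Hayut, Y., and M\"uller, S., {\it Perfect subtree property
for weakly compact cardinals}, arXiv:1910.05159.
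\bibitem{jensen} Jensen, R. B., {\it The core model for non-overlapping
extender sequences}, handwritten notes.
\bibitem{stack} ---------, Schimmerling, E., Schindler, R., and Steel,
J., {\it Stacking mice}, Journal Symb. Logic {\bf 74} (2009), pp.
315--335.
\bibitem{JS} ---------, and Steel, J., {\it $K$ without the measurable},
Journal Symb. Logic {\bf 78} (2013), pp. 708--734.
\bibitem{kanamori} Kanamori, A., {\it The higher infinite}, Springer,
Berlin, 1994.
\bibitem{LM} Lambie-Hanson, C., and Marun, P., {\it Higher walks and
squares}, arXiv:2512.08633.
\bibitem{mitchell} Mitchell, W. J., {\it Aronszajn trees and the
independence of the transfer property}, Ann. Math. Logic {\bf 5} (1972),
pp. 21--46.
\bibitem{mitsch} ---------, and Schimmerling, E., {\it Weak covering
without countable closure}, Math. Research Letters {\bf 2} (1995), pp.
595--609.
\bibitem{threads} Schimmerling, E., {\it Coherent sequences and threads},
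Adv. Math. {\bf 216} (2007), pp. 89--117.
\bibitem{schsteel} ---------, and Steel, J., {\it The maximality of the
core model}, Trans. Amer. Math. Soc. {\bf 351} (1999), pp. 3119--3141.
\bibitem{SZ} ---------, and Zeman, M., {\it Characterization of
$\square_\kappa$ in core models}, J. Math. Logic {\bf 4} (2004), pp.
1--72.
\bibitem{WC} Schindler, R.-D., {\it Weak covering at large cardinals},
Math. Logic Quarterly {\bf 43} (1997), pp. 22--28.
\bibitem{TP} ---------, {\it Weak covering and the tree property}, Arch.
Math. Logic {\bf 38} (1999), pp. 515--520; arXiv:math/9706205.
\bibitem{pairs} Todorcevic, S., {\it Partitioning pairs of countable
ordinals}, Acta Math. {\bf 159} (1987), pp. 261--294.
\bibitem{walks} ---------, {\it Walks on ordinals and their
characteristics}, Birkh\"auser, Basel, 2007.
\bibitem{zeman} Zeman, M., {\it Inner models and large cardinals}, de
Gruyter, Berlin, 2002.
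\end{thebibliography}
\end{document}
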